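\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\def\u{\mathbf{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the scale invariant bounds for mixing in the Rayleigh-Taylor instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Kalinin, Menon and Wu on the potential energy, mixing entropy and perimeter in the miscible Rayleigh-Taylor instability. One pointwise inequality replaces the rearrangement argument, and the buoyancy flux is estimated without a background field. The proof gives estimates at every finite time, and it lowers the constant in the perimeter bound from $\pi/36$ to $1/24$.
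\end{abstract}

\subsection*{Keywords.} Rayleigh-Taylor instability, fluid mixing, interpolation inequality.

\section{Introduction}

A fluid of density $\rho_+$ lying above a fluid of density $\rho_-\in(0,\rho_+)$ is unstable under gravity. Small disturbances of the interface grow~\cite{Rayleigh,Taylor}, and the fluids then interpenetrate in a zone whose observed thickness is proportional to $Agt^2$. Here $g$ is the gravitational acceleration and $A=(\rho_+-\rho_-)/(\rho_++\rho_-)$ is the Atwood number.

Kalinin, Menon and Wu~\cite{KMW} proved upper bounds with this scaling for two miscible, inviscid fluids. Their method combines energy balance with a sharp interpolation inequality. It goes back to the work of Otto~\cite{Otto} and of Menon and Otto~\cite{MO} on porous media. In the opposite direction, Gebhard, Kolumb\'an and Sz\'ekelyhidi~\cite{GKS} constructed weak solutions of the immiscible problem that mix at a quadratic rate. Gebhard and Kolumb\'an~\cite{GK} later showed that the energy bound of~\cite{KMW} is sharp in the immiscible limit. We know of no proof of the upper bounds other than the original one.

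This paper gives a shorter, self-contained proof. We keep the bulk quantities and the energy method of~\cite{KMW}, and replace the arguments that connect them.

\subsection{The main model}

The density $\rho$, velocity $\u$ and pressure $p$ satisfy
\begin{align}
 &\rho_t+\u\cdot\nabla\rho=\Delta\rho, \qquad \nabla\cdot\u=0, \label{transport}\\
 &\rho\,(\u_t+(\u\cdot\nabla)\u)-(\nabla\rho\cdot\nabla)\u+\nabla p=-\rho g\,\mathbf e_z \label{momentum}
\end{align}
for $x=(y,z)\in[0,L]^{d-1}\times\R$, $d\ge2$, with periodic conditions in $y$. The reference state is at rest, with density $\rho_+$ for $z\ge0$ and $\rho_-$ for $z<0$.

We spell out the meaning that \emph{classical solution} has in~\cite{KMW}. The solution is smooth for $t>0$ and satisfies $\rho_-\le\rho\le\rho_+$. Its potential and kinetic energies, defined below, are finite and continuous up to $t=0$. It approaches the reference state as $|z|\to\infty$ fast enough that bulk quantities can be differentiated under the integral and boundary terms at $z=\pm\infty$ vanish. This decay is used only in Lemma~\ref{lem:balance}.

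The proof differs from that of~\cite{KMW} in three places.
\begin{enumerate}
\item \emph{Interpolation.} The original proof shows that the optimal constant is finite, rearranges the profile on each half-line, makes it monotone, and then inverts it. We integrate one pointwise inequality (Theorem~\ref{thm:interp}). No concavity or growth condition is needed.
\item \emph{The flux.} Instead of optimizing over background densities, we apply the Cauchy-Schwarz inequality once to each fluid (Lemma~\ref{lem:flux}).
\item \emph{The perimeter.} Instead of two entropies we use one, chosen so that the squared perimeter is bounded by an exact time derivative.
\end{enumerate}
Each device is borrowed from another setting. The first is the argument behind the bathtub principle~\cite[Theorem 1.14]{LL}. The second treats the kinetic energy phase by phase, as do the relaxations in~\cite{GKS,GK}. The entropy in the third is the Gaussian isoperimetric function, used by Bobkov~\cite{Bobkov} and, along diffusions, by Bakry and Ledoux~\cite{BL}. The link between the area of level sets and the rate of mixing is also familiar from Winters and D'Asaro~\cite{WD}. No result of these papers is needed in the proofs.

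\section{The main results}

\subsection{Bulk quantities and notations}

Write $\bar f(z)$ for the mean of $f(y,z)$ over $y$, and let $\av f=\int_\R\bar f\,dz$. Set
\[
 \delta=\rho_+-\rho_-,\qquad \chi=\frac{\rho_+-\rho}{\delta},\qquad \chi_0=\mathbf 1_{\{z<0\}},\qquad s=\bar\chi,\qquad w=\u\cdot\mathbf e_z .
\]
Thus $\chi\in[0,1]$ is the fraction of light fluid, and $\rho=\rho_-\chi+\rho_+(1-\chi)$. The released potential energy, kinetic energy, mixing entropy and mean perimeter of~\cite{KMW} are
\[
 E_p=g\av{z(\chi-\chi_0)},\quad E_k=\frac{\av{\rho|\u|^2}}{2\delta},\quad H=\av{\chi(1-\chi)},\quad P=\av{|\nabla\chi|}.
\]
Note that $z(\chi-\chi_0)\ge0$. We abbreviate
\[
 M=E_p/g,\qquad K=E_k/g,\qquad \ell=M(0)+K(0).
\]
A dot denotes a time derivative, and $\|\cdot\|$ is the norm of $L^2(0,1)$.

\subsection{Uniform bounds on bulk quantities}

The following is the main theorem of~\cite{KMW}, with the constants stated there.

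\begin{Theorem}\label{thm:main}
Every classical solution of~\eqref{transport}--\eqref{momentum} with $E_p(0)$, $H(0)$ and $P(0)$ finite satisfies
\begin{align}
 \limsup_{t\to\infty}\frac{E_p(t)}{g(Agt^2)^2}&\le\frac1{24(1-A^2)},\label{mainE}\\
 \limsup_{t\to\infty}\frac{H(t)}{Agt^2}&\le\frac1{12\sqrt{1-A^2}},\label{mainH}\\
 \limsup_{t\to\infty}\frac1{(Agt^2)^2}\int_0^tP^2\,dt'&\le\frac{\pi}{36(1-A^2)}.\label{mainP}
\end{align}
\end{Theorem}

We deduce it from two estimates at finite times. The first does not involve $L$.

\begin{Theorem}\label{thm:uniform}
For every classical solution and every $t>0$,
\begin{equation}\label{unifE}
 M(t)^{1/4}\le(\ell+t)^{1/4}+ct,\qquad\text{where}\quad c^4=\frac{A^2g^2}{24(1-A^2)},
\end{equation}
and
\begin{equation}\label{unifHP}
 H(t)^2\le\frac23M(t),\qquad \int_0^tP^2\,dt'\le M(t).
\end{equation}
\end{Theorem}

\begin{Remark}\label{rem:constants}
Theorem~\ref{thm:uniform} gives~\eqref{mainE}--\eqref{mainP} uniformly in $L$, with the numerical constants $1/24$, $1/6$ and $1/24$. The first is that of Theorem~\ref{thm:main}, and the third is smaller than $\pi/36$.

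The second is the constant that the argument of~\cite[Section 6.1]{KMW} actually produces. That argument also combines $H^2\le\frac23M$ with~\eqref{mainE}, and $\frac23\cdot\frac1{24}=(\frac16)^2$. The stated constant $1/12$ therefore needs a further step, which Theorem~\ref{thm:cross} supplies. We prove~\eqref{mainH} as stated, for every $L$. We do not claim a finite-time estimate with the constant $1/12$ that is uniform in $L$.
\end{Remark}

\subsection{A crossover effect}

The second estimate uses the width of the column.

\begin{Theorem}\label{thm:cross}
For every classical solution and every $t>0$,
\begin{equation}\label{crossE}
 M(t)^{1/4}\le(\ell+t)^{1/4}+b\sqrt t,\qquad\text{where}\quad b^2=\frac{AgL^2}{8\pi^2(1-A)}.
\end{equation}
\end{Theorem}

\begin{Remark}
The use of the Poincar\'e inequality behind~\eqref{crossE} is taken from \cite[Theorem 2]{KMW}, where it gives $E_p=O(t^3)$. Here it gives $E_p=O(t^2)$. Either estimate shows that, for fixed $L$, the three upper limits in Theorem~\ref{thm:main} are zero. The information about the self-similar regime lies in Theorem~\ref{thm:uniform}, which is the better bound for $t<b^2/c^2\sim L^2/\sqrt{1-A}$. This is why we prove both estimates.
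\end{Remark}

\section{Extremal profiles and some comparisons}

Two examples show where the constants come from. They are not used in the proofs.

The energy bound is governed by the flux function of~\cite{KMW},
\begin{equation}\label{F}
 F(r)=\frac{\delta\,r(1-r)}{\rho_+r+\rho_-(1-r)},\qquad 0\le r\le1.
\end{equation}
The rarefaction wave of $s_\tau+F(s)_z=0$ with data $\chi_0$ has $M=\frac12\tau^2\|F'\|^2$. By~\eqref{Fnorm} below, this equals $c^4t^4$ when $\tau=gt^2/4$. For every $\beta\in(0,1/4)$, the wave with $\tau=\beta gt^2$ is the averaged profile of weak solutions to the immiscible problem in a periodic channel~\cite[Theorem 1.1]{GK}.

The perimeter bound is governed by the flat diffusing interface. Let $\Phi$ be the standard normal distribution function and $\varphi=\Phi'$. Then $\u=0$ and $\chi=\Phi(-z/\sqrt{2t})$, with hydrostatic pressure, solve~\eqref{transport}--\eqref{momentum}. This solution has $P=1$ and $M=t$, so the second inequality in~\eqref{unifHP} is an equality.

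\section{Differential inequalities on energy and entropies}

We begin with the balance laws. They appear in~\cite{KMW}, and we derive them again here. Let $J=\av{\chi w}$ be the total upward flux of light fluid.

\begin{Lemma}[Balance laws]\label{lem:balance}
For $t>0$ we have $\bar w=0$ and
\begin{equation}\label{energy}
 \dot M=1+J,\qquad \dot K=J.
\end{equation}
If $f\in C^2([0,1])$ and $f(0)=f(1)=0$, then
\begin{equation}\label{entropy}
 \frac d{dt}\av{f(\chi)}=-\av{f''(\chi)|\nabla\chi|^2}.
\end{equation}
\end{Lemma}

\begin{proof}
Averaging $\nabla\cdot\u=0$ over $y$ shows that $\bar w$ does not depend on $z$, so it vanishes by decay. The function $\chi$ solves~\eqref{transport}. With $q=|\u|^2/2$, we have
\begin{align*}
 (z\chi)_t+\nabla\cdot(z\chi\u-z\nabla\chi)&=\chi w-\chi_z,\\
 (\rho q)_t+\nabla\cdot\big((\rho q+p)\u-q\nabla\rho\big)&=-g\rho w,\\
 f(\chi)_t+\nabla\cdot\big(f(\chi)\u-\nabla f(\chi)\big)&=-f''(\chi)|\nabla\chi|^2 .
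\end{align*}
The first and third lines are the equation for $\chi$ multiplied by $z$ and by $f'(\chi)$. The second is $\u\cdot$\eqref{momentum} plus $q$ times~\eqref{transport}. Integrate, using $\av{\chi_z}=-1$ and $\overline{\rho w}=-\delta\,\overline{\chi w}$.
\end{proof}

The next estimate uses only the fact that the two fluids cross each horizontal plane in equal and opposite volumes.

\begin{Lemma}[The flux]\label{lem:flux}
With $F$ as in~\eqref{F}, we have $J^2\le2gK\av{F(s)}$. Moreover,
\begin{equation}\label{Fnorm}
 \|F'\|^2=\frac{4A^2}{3(1-A^2)}.
\end{equation}
\end{Lemma}

\begin{proof}
Fix $z$ and let $m=\overline{\chi w}=-\overline{(1-\chi)w}$. The Cauchy-Schwarz inequality, applied to each of these expressions, gives
\[
 m^2\le s\,\overline{\chi w^2},\qquad m^2\le(1-s)\,\overline{(1-\chi)w^2}.
\]
Multiply the first by $\rho_-(1-s)$ and the second by $\rho_+s$, and add:
\[
 \big(\rho_+s+\rho_-(1-s)\big)\,m^2\le s(1-s)\,\overline{\rho w^2}.
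\]
That is, $m^2\le F(s)\,\overline{\rho w^2}/\delta$. Since $J=\int_\R m\,dz$ and $\av{\rho w^2}/\delta\le2gK$, the Cauchy-Schwarz inequality in $z$ proves the first claim.

For the second, $F'(r)+1=\rho_+\rho_-(\rho_-+\delta r)^{-2}$ and $\int_0^1F'\,dr=0$. Hence
\[
 \|F'\|^2=\|F'+1\|^2-1=\frac{\rho_+^3-\rho_-^3}{3\delta\rho_+\rho_-}-1=\frac{\delta^2}{3\rho_+\rho_-}=\frac{4A^2}{3(1-A^2)}.\qedhere
\]
\end{proof}

\section{A general interpolation inequality}

For concave $f$ obeying a growth condition, the following inequality is \cite[Theorem 3]{KMW}; see also~\cite{MO}.

\begin{Theorem}[Interpolation]\label{thm:interp}
Let $f\in H^1_0(0,1)$ be nonnegative, and let $\theta(y,z)$ be measurable with values in $[0,1]$. Then
\[
 \av{f(\theta)}^2\le2\|f'\|^2\av{z(\theta-\chi_0)}.
\]
\end{Theorem}

\begin{proof}
Let $\tau>0$. Since $f(\chi_0)=0$, at each point with $z\neq0$ we have
\[
 f(\theta)-\frac z\tau(\theta-\chi_0)=\int_{\chi_0}^{\theta}\Big(f'(r)-\frac z\tau\Big)dr\le\int_0^1\Big(f'(r)\sgn z-\frac{|z|}\tau\Big)_+dr.
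\]
Indeed, the middle integral runs upward from $0$ if $z>0$, and downward from $1$ if $z<0$. For every real $a$ we have $\int_\R(a\sgn z-|z|/\tau)_+\,dz=\tau a^2/2$, the area of a triangle. Averaging in $y$ and integrating in $z$ therefore gives
\[
 \av{f(\theta)}\le\frac1\tau\av{z(\theta-\chi_0)}+\frac\tau2\|f'\|^2 .
\]
Minimize over $\tau$.
\end{proof}

We use this with $\theta=\chi$ and with $\theta=s$. In both cases $\av{z(\theta-\chi_0)}=M$.

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{thm:uniform}}

\emph{Energy.} Fix $T>0$ and put $e(t)=K(t)+M(0)+T>0$. By~\eqref{energy}, $M(t)=M(0)+t+K(t)-K(0)$. So on $(0,T]$,
\begin{equation}\label{e}
 K\le e,\qquad M\le e,\qquad \dot e=J,\qquad\text{and}\quad e(0)=\ell+T.
\end{equation}
Lemma~\ref{lem:flux} and Theorem~\ref{thm:interp} give
\[
 J^4\le4g^2K^2\av{F(s)}^2\le8g^2\|F'\|^2K^2M\le(4c)^4e^3 .
\]
Thus $\frac d{dt}e^{1/4}\le c$, and integration over $(0,T)$ proves~\eqref{unifE} at time $T$.

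\smallskip
\emph{Entropy.} Apply Theorem~\ref{thm:interp} to $f(r)=r(1-r)$, for which $\|f'\|^2=1/3$.

\smallskip
\emph{Perimeter.} Let $I=\varphi\circ\Phi^{-1}$ be the Gaussian isoperimetric function, with $I(0)=I(1)=0$. Since $I'=-\Phi^{-1}$, we have
\[
 I''=-\frac1I,\qquad \|I'\|^2=\int_\R\xi^2\varphi(\xi)\,d\xi=1.
\]
The entropy $G=\av{I(\chi)}$ therefore satisfies
\begin{equation}\label{G}
 G^2\le2M,\qquad \dot G=\av{\frac{|\nabla\chi|^2}{I(\chi)}},
\end{equation}
by Theorem~\ref{thm:interp} and~\eqref{entropy}. By the Cauchy-Schwarz inequality, $P^2\le G\dot G$. Hence
\[
 \int_0^tP^2\,dt'\le\frac12G(t)^2\le M(t).
\]

The use of~\eqref{entropy} needs a word, because $I''$ is unbounded. Let $I_n\in C^2([0,1])$ solve $-I_n''=\min(n,1/I)$ with $I_n(0)=I_n(1)=0$. The Green function of $-d^2/dr^2$ is positive, so $0\le I_n\uparrow I$. Apply~\eqref{entropy} to $I_n$, integrate in time, and use monotone convergence. This shows that $G$ is locally absolutely continuous for $t>0$ and that~\eqref{G} holds for almost every $t$. At points where $\chi\in\{0,1\}$ we have $\nabla\chi=0$, and the quotient is read as zero.\qed

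\subsection{Proof of Theorem~\ref{thm:cross}}

Since $\bar w=0$, we have $J=\av{(\chi-s)w}$. By~\eqref{entropy}, $\dot H=2\av{|\nabla\chi|^2}$. The Poincar\'e inequality in $y$ and the identity $\delta/\rho_-=2A/(1-A)$ then give
\[
 J^2\le\av{(\chi-s)^2}\av{w^2}\le\frac{L^2}{4\pi^2}\,\frac{\dot H}2\cdot\frac{2\delta gK}{\rho_-}=4b^2\dot HK .
\]
With $e$ as in~\eqref{e}, it follows that $\frac d{dt}e^{1/2}\le b\dot H^{1/2}$. Integrate, and use the Cauchy-Schwarz inequality in time and $H^2\le M\le e$:
\[
 e(T)^{1/2}\le e(0)^{1/2}+b\sqrt{TH(T)}\le e(0)^{1/2}+b\sqrt T\,e(T)^{1/4}.
\]
If $e(T)\ge e(0)$, division by $e(T)^{1/4}$ gives $e(T)^{1/4}\le e(0)^{1/4}+b\sqrt T$. Otherwise this inequality is trivial. It implies~\eqref{crossE} at time $T$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

By~\eqref{unifE}, $\limsup_{t\to\infty}M(t)/t^4\le c^4$, which is~\eqref{mainE}. With~\eqref{unifHP} this gives~\eqref{mainP}, since $1/24<\pi/36$. By~\eqref{crossE}, $M=O(t^2)$. So $H=O(t)$ by~\eqref{unifHP}, and~\eqref{mainH} follows.\qed

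\begin{thebibliography}{99}

\bibitem{BL} D.~Bakry and M.~Ledoux, \emph{L\'evy-Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math., 123 (1996), pp.~259--281.

\bibitem{Bobkov} S.~Bobkov, \emph{A functional form of the isoperimetric inequality for the Gaussian measure}, J. Funct. Anal., 135 (1996), pp.~39--49.

\bibitem{GK} B.~Gebhard and J.~J. Kolumb\'an, \emph{The Rayleigh-Taylor instability with local energy dissipation}, arXiv:2505.03278.

\bibitem{GKS} B.~Gebhard, J.~J. Kolumb\'an, and L.~Sz\'ekelyhidi Jr., \emph{A new approach to the Rayleigh-Taylor instability}, Arch. Ration. Mech. Anal., 241 (2021), pp.~1243--1280.

\bibitem{KMW} K.~Kalinin, G.~Menon, and B.~Wu, \emph{Scale invariant bounds for mixing in the Rayleigh-Taylor instability}, arXiv:2303.01889. Statements and numbering refer to the arXiv text.

\bibitem{LL} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, Providence, RI, 2001.

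\bibitem{MO} G.~Menon and F.~Otto, \emph{Dynamic scaling in miscible viscous fingering}, Comm. Math. Phys., 257 (2005), pp.~303--317.

\bibitem{Otto} F.~Otto, \emph{Evolution of microstructure in unstable porous media flow: a relaxational approach}, Comm. Pure Appl. Math., 52 (1999), pp.~873--915.

\bibitem{Rayleigh} Lord Rayleigh, \emph{Investigation of the character of the equilibrium of an incompressible heavy fluid of variable density}, Proc. London Math. Soc., 14 (1883), pp.~170--177.

\bibitem{Taylor} G.~I. Taylor, \emph{The instability of liquid surfaces when accelerated in a direction perpendicular to their planes. I}, Proc. Roy. Soc. London Ser. A, 201 (1950), pp.~192--196.

\bibitem{WD} K.~B. Winters and E.~A. D'Asaro, \emph{Diascalar flux and the rate of fluid mixing}, J. Fluid Mech., 317 (1996), pp.~179--193.

\end{thebibliography}

\end{document}
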